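\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Law}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The second Bogolyubov theorem with oscillating noise]
{The second Bogolyubov theorem for monotone SPDEs with oscillating operator and oscillating noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the second Bogolyubov theorem for monotone stochastic partial differential equations in which both the nonlinear operator and the noise oscillate rapidly in time. Only the covariance of the noise has to have a mean value. No compact embedding is assumed, and dissipativity is needed only on average. We construct a coupling under which the unique $L^2$-bounded solution converges in mean square to the stationary solution of the averaged equation, uniformly on the whole real line. For a class of periodic equations that includes reaction diffusion and porous media equations, the error is $O(\sqrt\eps)$, and no coupling does better if the covariance really oscillates. The global averaging principle in the Wasserstein distance follows.
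\end{abstract}

\maketitle

\section{Introduction}

If the coefficients of an evolution equation vary on a very short time scale $\eps$, its solutions should feel only their mean values. Rigorous forms of this principle go back to Krylov, Bogolyubov and Mitropolsky \cite{BM}. The \emph{first Bogolyubov theorem} compares Cauchy problems on bounded intervals. The \emph{second Bogolyubov theorem} produces a solution that stays, for all real times, near a stationary solution of the averaged equation. The \emph{global averaging principle} compares attractors.

We study the last two statements for the equation
\begin{equation}\label{orig}
\dd X_\eps(t)=A(t/\eps,X_\eps(t))\,\dd t+G(t/\eps,X_\eps(t))\,\dd W(t),\qquad 0<\eps\le1,
\end{equation}
in a Gelfand triple $V\subset H\subset V^*$, with $A(t,\cdot)$ monotone. Its averaged equation is
\begin{equation}\label{aver}
\dd \bar X(t)=\bar A(\bar X(t))\,\dd t+\bar G(\bar X(t))\,\dd\bar W(t).
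\end{equation}

Our starting point is the work of Cheng and Liu \cite{CL}. They showed that the $L^2$-bounded solution of \eqref{orig} converges in law, on compact time intervals, to the stationary solution of \eqref{aver}. Their theorem has three main restrictions. First, $A(t,v)=B(v)+F(t,v)$ with $F$ Lipschitz on $H$, so the unbounded part of the drift does not oscillate. Second, their condition (H6) asks for a dissipative estimate in a space compactly embedded in $H$. Third,
\begin{equation}\label{strong}
\lim_{T\to\infty}\sup_{t\in\R}\frac1T\int_t^{t+T}\|G(s,x)-\bar G(x)\|_{\HS}^2\,\dd s=0\qquad(x\in H).
\end{equation}
For periodic or almost periodic $G$, condition \eqref{strong} forces $G$ to be independent of time. It excludes even $G(t,x)=h\sin t$.

Averaging on the whole line was also obtained by Cheban and Liu \cite{ChL} for stochastic ordinary differential equations, and by Cheng, Liu and R\"ockner \cite{CLR} for Ginzburg--Landau equations with an oscillating cubic term. Recently Chen, Cheng and Liu \cite{CCL} proved mean-square convergence, uniformly on $\R$, for McKean--Vlasov cubic reaction diffusion equations on a torus of dimension at most three. They keep a condition of type \eqref{strong}, an autonomous principal part and $H^1$-regular noise. See \cite{ChenL} for Navier--Stokes equations.

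Averaging the covariance $GG^*$ instead of $G$ is due to Khasminskii \cite{Kh}. It was extended to semilinear equations with Lipschitz nonlinearities by Vrko\v c \cite{Vr}, and to their almost periodic solutions by Kamenskii, Mellah and Raynaud de Fitte \cite{KMR}. These results give convergence in law on compact intervals. In finite dimensions, Xie and Zhang \cite{XZ} obtained rates, uniform in time, for the one-time distributions of multiscale diffusions with a nondegenerate limit.

In this paper we remove the three restrictions of \cite{CL} together, and we strengthen the conclusion. Theorem \ref{main} provides Wiener processes $W=W^\eps$, on the probability space of $\bar X$, such that
\begin{equation}\label{result}
\lim_{\eps\to0}\ \sup_{t\in\R}\ E\sup_{t\le u\le t+1}\|X_\eps(u)-\bar X(u)\|^2=0 .
\end{equation}
The whole operator $A$ may oscillate, and it need only be measurable in time. Only $GG^*$ is averaged, and it may be degenerate. No compactness is used, and the dissipation rate may change sign. For periodic coefficients all our averaging hypotheses hold automatically. Under \eqref{strong} we can take $W^\eps=\bar W$. Thus the second Bogolyubov theorem of \cite{CL} holds without (H6), in mean square and uniformly on $\R$.

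Our second result concerns the rate. On bounded intervals, \cite{CL} bounds the mean-square error by $C(\delta^{1/4}+\omega_1(\delta/\eps)+\omega_2(\delta/\eps))$, where $\delta$ is a free parameter and $\omega_1,\omega_2$ are the averaging moduli of $F$ and $G$. The optimal rate is left open there. For the bounded solutions in that setting, under exponential dissipativity, we obtain $C(\delta^{1/2}+\omega_1(\delta/\eps)^2+\omega_2(\delta/\eps))$ on all of $\R$. For a class of periodic equations with oscillating covariance we find the exact order (Corollary \ref{exact}):
\begin{equation}\label{twosided}
c_0\sqrt\eps\ \le\ \inf_{\text{couplings}}\ \sup_{t\in\R}\big(E\|X_\eps(t)-\bar X(t)\|^2\big)^{1/2}\ \le\ C\sqrt\eps .
\end{equation}
Unlike \eqref{result}, our upper bounds on the rate require the unbounded part of the drift to be autonomous. We do not treat distribution-dependent coefficients.

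Without compactness we cannot argue by tightness, and without \eqref{strong} we cannot use the same noise in both equations. We therefore build $W^\eps$ block by block, matching its Gaussian increments with those of \eqref{aver} at the current position of $\bar X$. This coupling is not jointly adapted inside a block, so It\^o's formula does not apply to $X_\eps-\bar X$. We insert two auxiliary processes, each adapted to one of the noises, and compare them path by path.

Several ingredients are borrowed. The time discretization is Khasminskii's, in the variational form of \cite{LRSX,CL}. Blockwise couplings are standard in strong approximation \cite{BP}, and so is the coupling of Gaussian laws through square roots of their covariances; cf.\ \cite{Ge}. Subtracting the noise goes back to \cite{BT}, and Lemma \ref{minty} adapts Minty's monotonicity argument \cite{Mi}.

Section 2 fixes the framework, and Section 3 treats bounded solutions and their recurrence. Section 4 proves \eqref{result}, and Section 5 proves the rates. Section 6 deduces the global averaging principle, and Section 7 gives two applications.

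\section{Preliminaries}

\subsection{Notation}
Let $H$ and $U$ be separable real Hilbert spaces. Let $V_1,V_2$ be separable reflexive Banach spaces continuously embedded in $H$, with $V:=V_1\cap V_2$ dense in $V_1$, $V_2$ and $H$. Fix $\alpha_1,\alpha_2>1$, and put $V_0:=H$, $\alpha_0:=2$. We write $\|\cdot\|_i$ for the norm of $V_i$, $\|\cdot\|=\|\cdot\|_0$, and $\la\cdot,\cdot\ra$ for inner products and dualities. Set
\[
\|v\|_V:=\sum_{i=0}^2\|v\|_i,\qquad N(v):=\sum_{i=0}^2\|v\|_i^{\alpha_i}.
\]
With $N=+\infty$ off $V$, the function $N$ is convex and, by reflexivity, lower semicontinuous on $H$. For a random variable $\zeta$ we write $\|\zeta\|_{L^2}^2=E\|\zeta\|^2$, and $\Law(\zeta)$ is its law. The quadratic Wasserstein distance is $\mathcal W_2$.

We shall use the Powers--St\o rmer inequality \cite{PS}: for nonnegative trace class operators,
\begin{equation}\label{PS}
\|Q_1^{1/2}-Q_2^{1/2}\|_{\HS}^2\le\|Q_1-Q_2\|_{\rm tr}.
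\end{equation}

\subsection{Variational approach}
Let $A_i:\R\times V_i\to V_i^*$ $(i=0,1,2)$ and $G:\R\times H\to L_2(U,H)$ be Borel maps. Put $A:=A_0+A_1+A_2$ and $F:=A_0$. We assume that there are $K,c>0$ such that the following hold for all $t\in\R$ and $u,v,w\in V$.
\begin{enumerate}
\item[\textbf{(A1)}] (Hemicontinuity) The maps $\sigma\mapsto\la A_i(t,u+\sigma v),w\ra$ are continuous.
\item[\textbf{(A2)}] (Monotonicity) $2\la A(t,u)-A(t,v),u-v\ra\le K\|u-v\|^2$, and $F(t,\cdot)$, $G(t,\cdot)$ are $K$-Lipschitz on $H$.
\item[\textbf{(A3)}] (Coercivity) $\la A(t,v),v\ra\le K(1+\|v\|^2)-cN(v)$.
\item[\textbf{(A4)}] (Growth) $\|A_i(t,v)\|_{V_i^*}\le K(1+\|v\|_i^{\alpha_i-1})$ and $\|G(t,0)\|_{\HS}\le K$.
\end{enumerate}

Let $W$ be a two-sided cylindrical Wiener process on $U$ for a filtration $(\mathcal F_t)$. Consider
\begin{align}
\dd X&=A(t,X)\,\dd t+G(t,X)\,\dd W,\label{eq}\\
\dd X&=(A(t,X)+f(t))\,\dd t+g(t)\,\dd W,\label{forced}
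\end{align}
where $f$ and $g$ are progressively measurable and square integrable, with values in $H$ and $L_2(U,H)$. Given $X(s)=\zeta\in L^2(\Omega,\mathcal F_s;H)$, each equation has a unique continuous adapted $H$-valued solution with $E\int_s^{s+T}N(X)\,\dd t<\infty$ for all $T$. Uniqueness in law holds as well. See \cite{KR,PR} and, for sums of operators, \cite{Pa,Zh}. The solution of \eqref{eq} is denoted by $X(t,s,\zeta)$.

It\^o's formula for $\|X\|^2$ holds for It\^o processes with paths in $\bigcap_iL^{\alpha_i}(V_i)$ whose drift is a sum of terms in the dual spaces $L^{\alpha_i'}(V_i^*)$ \cite{GS}. When there is no martingale part, it is a deterministic chain rule and needs no adaptedness.

If $T/h$ is an integer, $\Pi_h$ denotes the operator that replaces a function on $[s,s+T]$ by its mean on each of the consecutive intervals of length $h$.

\begin{lemma}\label{basic}
Assume {\rm(A1)--(A4)}. Let $X,X'$ solve \eqref{forced} with data $(\zeta,f,g)$ and $(\zeta',f',g')$. Put $\Gamma:=1+E\|\zeta\|^2+E\int_s^{s+T}(\|f\|^2+\|g\|_{\HS}^2)\,\dd t$. Then, for $s\le t\le s+T$,
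\begin{gather}
E\sup_{[s,s+T]}\|X\|^2+E\int_s^{s+T}N(X)\,\dd u\le C_T\Gamma,\label{apriori}\\
E\sup_{[s,t]}\|X-X'\|^2\le C_TE\Big(\|\zeta-\zeta'\|^2+\int_s^t(\|f-f'\|^2+\|g-g'\|^2_{\HS})\,\dd u\Big),\label{stab}\\
E\int_s^{s+T}\|X-\Pi_hX\|^2\,\dd u\le C_T\Gamma h.\label{timereg}
\end{gather}
Here $C_T$ depends only on $K,c,\alpha_i$ and an upper bound for $T$. The same estimates hold for solutions of \eqref{eq}, with the terms containing $f,g,f',g'$ omitted.
\end{lemma}

\begin{proof}
Estimates \eqref{apriori} and \eqref{stab} are the usual consequences of It\^o's formula, (A3) and (A2) respectively, the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma.

For \eqref{timereg}, write $X=\zeta+p_0+p_1+p_2+\mathcal M$. Here $\mathcal M$ is the stochastic integral and $p_i(t)=\int_s^ta_i$, with $a_0=F(\cdot,X)+f$ and $a_i=A_i(\cdot,X)$ for $i=1,2$. Applying $I-\Pi_h$ and pairing with $X-\Pi_hX$ gives
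\[
\|X-\Pi_hX\|^2\le2\sum_i\|p_i-\Pi_hp_i\|_{V_i^*}\|X-\Pi_hX\|_i+\|\mathcal M-\Pi_h\mathcal M\|^2 .
\]
On an interval $J$ of the partition, the integral of the $i$-th product is at most
\[
2\int_J\|a_i\|_{V_i^*}\int_J\|X\|_i\le2h\int_J\big(\|a_i\|_{V_i^*}^{\alpha_i'}+\|X\|_i^{\alpha_i}\big).
\]
Also $E\int_J\|\mathcal M-\Pi_h\mathcal M\|^2\le hE\int_J\|g\|_{\HS}^2$. Sum over $J$ and use (A4) and \eqref{apriori}. For \eqref{eq}, take $f=0$, $g=G(\cdot,X)$ and apply Gronwall's lemma again.
\end{proof}

\section{Compatible solutions}

We add a condition of dissipativity on average.
\begin{enumerate}
\item[\textbf{(A5)}] There are $r>2$ and Borel functions $\lambda:\R\to[-K,K]$, $\lambda':\R\to[0,K]$ such that
\begin{multline*}
2\la A(t,u)-A(t,v),u-v\ra+\|G(t,u)-G(t,v)\|_{\HS}^2\\ \le-\lambda(t)\|u-v\|^2-\lambda'(t)\|u-v\|^r .
\end{multline*}
Moreover, for some $\lambda_0,\lambda_0'\ge0$ with $\lambda_0+\lambda_0'>0$ and all $s\le t$,
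\[
\int_s^t\lambda\ge\lambda_0(t-s)-K,\qquad\int_s^t\lambda'\ge\lambda_0'(t-s)-K .
\]
\end{enumerate}
For $0<\eps\le1$, the coefficients $A_\eps(t,v):=A(t/\eps,v)$ and $G_\eps(t,x):=G(t/\eps,x)$ satisfy (A1)--(A5) with the same constants. Hence the estimates of this section are uniform in $\eps$.

\begin{lemma}\label{contr}
Assume {\rm(A1)--(A5)}. There is a bounded nonincreasing function $\kappa$ with $\kappa(\infty)=0$ such that any two solutions of \eqref{eq} satisfy, for $t\ge s$,
\begin{align}
\|X(t)-X'(t)\|_{L^2}^2&\le e^{K-\lambda_0(t-s)}\|X(s)-X'(s)\|_{L^2}^2,\label{expo}\\
\|X(t)-X'(t)\|_{L^2}&\le\kappa(t-s)\big(1+\|X(s)-X'(s)\|_{L^2}\big).\label{kappa}
\end{align}
\end{lemma}

\begin{proof}
Put $y=E\|X-X'\|^2$ and $\beta=r/2-1$. By It\^o's formula and Jensen's inequality, $y$ is absolutely continuous and $\dot y\le-\lambda y-\lambda'y^{1+\beta}$. This gives \eqref{expo}, and also \eqref{kappa} when $\lambda_0>0$.

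Suppose $\lambda_0'>0$ and $y(t)>0$. Then $y>0$ on $[s,t]$, and $z=y^{-\beta}$ satisfies $\dot z\ge\beta\lambda z+\beta\lambda'$. Hence $z(t)\ge\beta e^{-\beta K}(\lambda_0'(t-s)-K)$. Together with \eqref{expo} this proves \eqref{kappa}.
\end{proof}

A solution on $\R$ is \emph{$L^2$-bounded} if $\sup_t\|X(t)\|_{L^2}<\infty$. As in \cite{CL}, we construct one by pulling back.

\begin{theorem}\label{bounded}
Under {\rm(A1)--(A5)}, equation \eqref{eq} has a unique $L^2$-bounded solution $X$. It is globally asymptotically stable in mean square, and $\sup_t\|X(t)\|_{L^2}\le M$, where $M$ depends only on the constants in the hypotheses. If the coefficients are autonomous (respectively, $\tau$-periodic), then $X$ is stationary (respectively, $\tau$-periodic in law).
\end{theorem}

\begin{proof}
Choose $T$ with $\kappa(T)\le1/2$. Comparing $X(\cdot,s,0)$ with $X(\cdot,t,0)$, we get from \eqref{apriori} and \eqref{kappa} that
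\[
\|X(t+T,s,0)\|_{L^2}\le C_T+\tfrac12\|X(t,s,0)\|_{L^2}.
\]
Hence $\|X(t,s,0)\|_{L^2}\le M$ for all $t\ge s$. For $s'\le s\le t$ it follows that
\[
\|X(t,s',0)-X(t,s,0)\|_{L^2}\le(1+M)\kappa(t-s).
\]
So $X(t):=\lim_{s\to-\infty}X(t,s,0)$ exists in $L^2$. By continuous dependence on the initial value, $X(t)=X(t,s,X(s))$, so $X$ is a solution. Uniqueness and stability follow from Lemma \ref{contr}. The last assertion follows from the construction and uniqueness in law.
\end{proof}

\begin{theorem}\label{compat}
Assume {\rm(A1)--(A5)}. Let $(t_n)$ be a sequence such that, pointwise,
\[
A_i(t+t_n,v)\to\tilde A_i(t,v)\ \text{in }V_i^*,\qquad G(t+t_n,x)\to\tilde G(t,x)\ \text{in }L_2(U,H),
\]
where the $\tilde A_i$ satisfy {\rm(A1)}. Then the equation with coefficients $(\tilde A,\tilde G)$ has a unique $L^2$-bounded solution $\tilde X$. Moreover, $\Law(X(\cdot+t_n))\to\Law(\tilde X)$ in $\mathcal W_2$ over $C([a,b],H)$, for all $a<b$.
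\end{theorem}

\begin{proof}
The limit coefficients satisfy (A1)--(A4). Let $Z_n$ and $Z$ solve the shifted equation and the limit equation, with the same noise and the same value at time $s$. It\^o's formula, (A2), BDG and Gronwall's lemma bound $E\sup_{[s,s+T]}\|Z_n-Z\|^2$ by
\[
C_TE\int_s^{s+T}\!\Big(|\la A(t+t_n,Z)-\tilde A(t,Z),Z_n-Z\ra|+\|G(t+t_n,Z)-\tilde G(t,Z)\|_{\HS}^2\Big)\dd t .
\]
This tends to $0$ by H\"older's inequality, \eqref{apriori} and dominated convergence. Consequently \eqref{expo} and \eqref{kappa} hold for the limit equation, and the proof of Theorem \ref{bounded} yields $\tilde X$.

The bounded solution $X_n$ of the shifted equation has the law of $X(\cdot+t_n)$. Comparing $X_n$ and $\tilde X$ with the solutions that start from $0$ at time $s<a$, we obtain
\[
\limsup_nE\sup_{[a,b]}\|X_n-\tilde X\|^2\le C_{b-a}\,\kappa(a-s)^2.
\]
Now let $s\to-\infty$.
\end{proof}

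\begin{remark}
In the terminology of \cite{CL}, Theorem \ref{compat} says that $X$ is strongly compatible in distribution. Their deduction of recurrence from Shcherbakov's comparability theorem therefore applies without (H6). In particular, $X$ inherits in distribution the quasi-periodicity, almost periodicity, almost automorphy, Birkhoff recurrence or Poisson stability of the coefficients.
\end{remark}

\section{The second Bogolyubov theorem}

Throughout this section we assume (A1)--(A5) and the following averaging conditions. Put
\[
Q_{t,T}(x):=\frac1T\int_t^{t+T}G(s,x)G(s,x)^*\,\dd s .
\]
\begin{enumerate}
\item[\textbf{(M1)}] For each $i$ and $v\in V_i$, $\frac1T\int_t^{t+T}A_i(s,v)\,\dd s\to\bar A_i(v)$ in $V_i^*$ as $T\to\infty$, uniformly in $t$. The $\bar A_i$ satisfy (A1). We put $\bar A=\sum_i\bar A_i$ and $\bar F=\bar A_0$.
\item[\textbf{(M2)}] Let $d_\ell(s,v)$ be the distance in $V^*$ from $A(s,v)-\bar A(v)$ to the ball $\{h\in H:\|h\|\le\ell\}$. For each $v\in V$,
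\[
\lim_{\ell\to\infty}\limsup_{T\to\infty}\ \sup_t\frac1T\int_t^{t+T}d_\ell(s,v)\,\dd s=0.
\]
\item[\textbf{(M3)}] For each $x\in H$, $Q_{t,T}(x)\to\bar Q(x)$ in trace norm as $T\to\infty$, uniformly in $t$.
\end{enumerate}

\begin{remark}\label{scope}
(i) Periodic coefficients always satisfy (M1)--(M3). Indeed, $\bar A_i$ is hemicontinuous by dominated convergence, and $d_\ell\downarrow0$ boundedly because $H$ is dense in $V^*$. The conditions also hold for coefficients that are almost periodic uniformly on bounded sets. In that case (M2) holds because $A(\R,v)$ is relatively compact in $V^*$.

(ii) The hypotheses of the second Bogolyubov theorem of \cite{CL}, even without their (H5) and (H6), imply ours. There $\lambda$ and $\lambda'$ are constants, and $A(\cdot,v)-\bar A(v)$ is bounded in $H$. Moreover, \eqref{strong} implies (M3), since
\[
\|GG^*-\bar G\bar G^*\|_{\rm tr}\le\|G-\bar G\|_{\HS}(\|G\|_{\HS}+\|\bar G\|_{\HS}).
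\]

(iii) Condition (M2) cannot be dropped; see Example \ref{counter}.
\end{remark}

We first need a factorization of $\bar Q$ that preserves dissipativity. Let $\bar U$ be a separable Hilbert space. Call $\bar G:H\to L_2(\bar U,H)$ \emph{admissible} if $\bar G\bar G^*=\bar Q$ and $(\bar A,\bar G)$ satisfies (A1)--(A5) with $\lambda\equiv\lambda_0$ and $\lambda'\equiv\lambda_0'$.

\begin{lemma}\label{factor}
An admissible $\bar G$ exists. If \eqref{strong} holds, then the map $\bar G$ in \eqref{strong} is admissible.
\end{lemma}

\begin{proof}
We use the Kolmogorov factorization of a positive kernel. Fix a free ultrafilter on $\mathbb N$. For bounded Borel $\phi$, let $\mathfrak m(\phi)$ be the limit of $\frac1n\int_0^n\phi$ along it. The form $\mathfrak m(\la f,g\ra)$ on bounded Borel $U$-valued functions gives, after quotient and completion, a Hilbert space.

Let $\bar U$ be the closed span in that space of the classes $[G(\cdot,x)^*h]$, $x,h\in H$. These classes depend continuously on $(x,h)$, so $\bar U$ is separable. Define $\bar G(x)$ by $\bar G(x)^*h=[G(\cdot,x)^*h]$. Then $\bar G\bar G^*=\bar Q$ by (M3). Summing over finite orthonormal families in $H$ gives
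\[
\|\bar G(x)-\bar G(y)\|_{\HS}^2\le\mathfrak m\big(\|G(\cdot,x)-G(\cdot,y)\|_{\HS}^2\big).
\]
For the map in \eqref{strong} this holds with equality. In both cases, apply $\mathfrak m$ to the inequalities in (A2)--(A5).
\end{proof}

Fix an admissible $\bar G$. We work on the canonical space of two independent two-sided cylindrical Wiener processes, $\bar W$ on $\bar U$ and $W'$ on $U$. Let $\mathcal G_t$ be the completed $\sigma$-field of their increments before time $t$, and let $\vartheta_s$ be the measure preserving Wiener shift. In proofs we write $Y:=\bar X$ for the stationary solution of \eqref{aver}. By uniqueness, $Y(s+\cdot)=Y\circ\vartheta_s$ a.s. Put $\bar\mu:=\Law(Y(0))$.

\begin{lemma}\label{holder}
We have $EN(Y(0))<\infty$ and $E\|Y(t)-Y(s)\|^2\le C|t-s|$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{apriori} and stationarity. Pairing the equation on $[s,t]$ with $Y(t)-Y(s)\in V$ gives
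\[
\|Y(t)-Y(s)\|^2\le2\int_s^t\la\bar A(Y(u)),Y(t)-Y(s)\ra\,\dd u+\Big\|\int_s^t\bar G(Y)\,\dd\bar W\Big\|^2 .
\]
By (A4) and Young's inequality, the first integrand has expectation at most $C(1+EN(Y(0)))$. It\^o's isometry bounds the last term.
\end{proof}

Given $\delta\in(0,1]$, put $t_k=k\delta$, $I_k=[t_k,t_{k+1})$ and $Y_k=Y(t_k)$ for $k\in\Z$. Let $\tilde Y=Y_k$ on $I_k$. Define
\[
\omega(T,x):=\sup_t\|Q_{t,T}(x)^{1/2}-\bar Q(x)^{1/2}\|_{\HS}^2 .
\]
We have $\omega(T,x)\le C(1+\|x\|^2)$. Thus \eqref{PS}, (M3) and dominated convergence give
\begin{equation}\label{omega}
\lim_{T\to\infty}E\,\omega(T,Y(0))=0 .
\end{equation}

\begin{lemma}\label{coupling}
For $\eps,\delta\in(0,1]$ there is a two-sided cylindrical Wiener process $W^\eps=W^{\eps,\delta}$ on $U$ with the following properties.
\begin{enumerate}
\item[(i)] It is a Wiener process for a filtration $(\mathcal F_t)$ with $\mathcal F_{t_k}=\mathcal G_{t_k}$ for all $k$.
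\item[(ii)] Conditionally on $\mathcal G_{t_k}$, the variable
\[
\Delta_k:=\int_{I_k}G_\eps(t,Y_k)\,\dd W^\eps-\int_{I_k}\bar G(Y_k)\,\dd\bar W
\]
is centered Gaussian, and $E(\|\Delta_k\|^2\,|\,\mathcal G_{t_k})\le\delta\,\omega(\delta/\eps,Y_k)$.
\end{enumerate}
Moreover, for every linear contraction $L$ on $H$ and every $x\in H$,
\begin{equation}\label{tail}
\int_{I_k}\|LG_\eps(t,x)\|_{\HS}^2\,\dd t\le2\delta\big(\|L\bar G(x)\|_{\HS}^2+\omega(\delta/\eps,x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$. Define Hilbert--Schmidt operators $S(x):L^2(I_k;U)\to H$ and $\bar S(x):L^2(I_k;\bar U)\to H$ by
\[
S(x)f=\int_{I_k}G_\eps(t,x)f(t)\,\dd t,\qquad\bar S(x)f=\int_{I_k}\bar G(x)f(t)\,\dd t .
\]
Then $SS^*=\delta Q_{t_k/\eps,\delta/\eps}$ and $\bar S\bar S^*=\delta\bar Q$. Take the polar decompositions $S=\Sigma J$ and $\bar S=\bar\Sigma\bar J$, where $\Sigma=(SS^*)^{1/2}$ and $\bar\Sigma=(\bar S\bar S^*)^{1/2}$. They satisfy
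\[
JS^*=\Sigma,\qquad\bar J\bar S^*=\bar\Sigma,\qquad\|\Sigma(x)-\bar\Sigma(x)\|_{\HS}^2\le\delta\,\omega(\delta/\eps,x).
\]
The left side of \eqref{tail} equals $\|L\Sigma\|_{\HS}^2$, and $\|L\bar\Sigma\|_{\HS}^2=\delta\|L\bar G\|_{\HS}^2$. This proves \eqref{tail}.

The operator $O:=\bar J^*J$ is a contraction. Put $O':=(I-O^*O)^{1/2}$. Both are strongly Borel functions of $x$. Indeed, $S$ is continuous in $x$ and $J$ is the strong limit of $(SS^*+1/n)^{-1/2}S$, and likewise for $\bar J$. For $f\in L^2(I_k;U)$ set
\[
\xi_k(f):=\int_{I_k}\la(O(Y_k)f)(t),\dd\bar W(t)\ra+\int_{I_k}\la(O'(Y_k)f)(t),\dd W'(t)\ra .
\]
This is linear in $f$. Given $\mathcal G_{t_k}$, it is centered Gaussian with variance $\|Of\|^2+\|O'f\|^2=\|f\|^2$. Thus $\xi_k$ is an isonormal process that is $\mathcal G_{t_{k+1}}$-measurable and independent of $\mathcal G_{t_k}$.

Define $W^\eps$ by $W^\eps(0)=0$ and
\[
\la W^\eps(t)-W^\eps(t_k),u\ra=\xi_k(1_{[t_k,t]}u),\qquad t_k\le t\le t_{k+1},\ u\in U.
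\]
For $t\in I_k$, let $\mathcal F_t$ be generated by $\mathcal G_{t_k}$ and the increments of $W^\eps$ on $[t_k,t]$. Then (i) holds.

Expansion in an orthonormal basis of $L^2(I_k;U)$ shows that
\[
\Big\la\int_{I_k}G_\eps(t,Y_k)\,\dd W^\eps,h\Big\ra=\xi_k(S(Y_k)^*h),\qquad h\in H.
\]
Hence, given $\mathcal G_{t_k}$, the variable $\la\Delta_k,h\ra$ is centered Gaussian with variance
\[
\|S^*h\|^2+\|\bar S^*h\|^2-2\la OS^*h,\bar S^*h\ra=\|\Sigma h-\bar\Sigma h\|^2,
\]
where all operators are evaluated at $Y_k$. Summing over an orthonormal basis of $H$ proves (ii).
\end{proof}

\begin{remark}\label{same}
Suppose \eqref{strong} holds, and use its $\bar G$. Then \eqref{omega} and Lemma \ref{coupling} clearly hold with $W^\eps=\bar W$ and $\mathcal F_t=\mathcal G_t$, if $\omega$ is replaced by
\[
\omega'(T,x):=\sup_t\frac1T\int_t^{t+T}\|G(s,x)-\bar G(x)\|_{\HS}^2\,\dd s .
\]
\end{remark}

The next lemma averages the operator, and it requires no adaptedness. Let $\mathcal V$ be the reflexive space $\bigcap_iL^{\alpha_i}(\Omega\times[0,T];V_i)$.

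\begin{lemma}\label{minty}
Let $\eps_n\to0$, $s_n\in\R$ and $A^n(t,v):=A((s_n+t)/\eps_n,v)$. Let $Z\in\mathcal V$, and let $(X_n)$ be bounded in $\mathcal V$. Suppose that $D_n:=X_n-Z$ satisfies $E\int_0^T\|D_n-\Pi_hD_n\|^2\le Ch$ whenever $T/h\in\mathbb N$. Then $E\Theta_n\to0$, where
\[
\Theta_n:=\sup_{0\le t\le T}\int_0^t\big(2\la A^n(u,X_n)-\bar A(Z),D_n\ra-K\|D_n\|^2\big)\,\dd u\ \ge0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $v\in V$ and put $b_n(t)=A^n(t,v)-\bar A(v)$. We claim that
\begin{equation}\label{fixedv}
E\sup_{J}\Big|\int_J\la b_n,D_n\ra\,\dd t\Big|\to0,
\end{equation}
where $J$ runs over the subintervals of $[0,T]$.

Let $\alpha=\min_i\alpha_i$. Then $D_n$ is bounded in $L^\alpha(\Omega\times[0,T];V)$. Also $b_n$ is bounded in $V^*$, and $d_\ell(\cdot,v)$ is bounded uniformly in $\ell$. Split $J$ into full intervals of the partition of mesh $h$ and at most two remainders. This gives
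\begin{multline*}
\Big|\int_J\la b_n,D_n\ra\Big|\le\int_0^T|\la b_n,D_n-\Pi_hD_n\ra|+\int_0^T|\la\Pi_hb_n,\Pi_hD_n\ra|\\
+Ch^{1/\alpha'}\|D_n\|_{L^\alpha(0,T;V)} .
\end{multline*}
For fixed $h$, the second term tends to $0$ in mean, by (M1). For the first term we use
\[
|\la b_n(t),w\ra|\le\ell\|w\|+d_\ell\big((s_n+t)/\eps_n,v\big)\|w\|_V .
\]
Its expectation is therefore at most
\[
C\ell h^{1/2}+C\Big(\int_0^Td_\ell\big((s_n+t)/\eps_n,v\big)\,\dd t\Big)^{1/\alpha'}.
\]
Let $n\to\infty$, then $h\to0$, then $\ell\to\infty$. By (M2) we obtain \eqref{fixedv}.

\emph{Step 2.} Let $\tau_n$ be the first time at which the supremum defining $\Theta_n$ is attained. By a subsequence argument we may assume that $1_{[0,\tau_n]}D_n\rightharpoonup\Xi$ in $\mathcal V$.

Let $\phi$ be a process that takes finitely many values in $V$ and is constant in time on each interval of a finite deterministic partition. Such processes are dense in $\mathcal V$. Assume $\|\phi-Z\|_{\mathcal V}\le1$ and write
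\begin{align*}
\la A^n(X_n)-\bar A(Z),D_n\ra={}&\la A^n(X_n)-A^n(\phi),X_n-\phi\ra+\la A^n(X_n)-A^n(\phi),\phi-Z\ra\\
&+\la A^n(\phi)-\bar A(\phi),D_n\ra+\la\bar A(\phi)-\bar A(Z),D_n\ra .
\end{align*}
Integrate over $[0,\tau_n]$ and take expectations. The first term is at most $\frac K2\|X_n-\phi\|^2$. Replacing this by $\frac K2\|D_n\|^2$ costs at most $C\|\phi-Z\|_{\mathcal V}$. By (A4), the second term also contributes at most $C\|\phi-Z\|_{\mathcal V}$. The third contributes $o(1)$, by \eqref{fixedv}. Hence
\[
\limsup_nE\Theta_n\le C\|\phi-Z\|_{\mathcal V}+2E\int_0^T\la\bar A(\phi)-\bar A(Z),\Xi\ra\,\dd t .
\]
Let $\phi\to Z$ in $\mathcal V$ and almost everywhere in $V$. By (A1) and (A2), $\bar A$ is continuous from $V$ to $V^*$ with the weak topology \cite[Remark 4.1.1]{PR}. So the last integrand tends to $0$ almost everywhere. It is uniformly integrable by (A4) and H\"older's inequality, since $\Xi$ is fixed. This proves the lemma.
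\end{proof}

For $s\in\delta\Z$, let $X^s$ be the solution of \eqref{orig} driven by $W^{\eps,\delta}$ with $X^s(s)=Y(s)$. We now prove a first Bogolyubov theorem that is uniform in the initial time.

\begin{prop}\label{first}
Let $\delta=\sqrt\eps$. For every $T>0$,
\[
\lim_{\eps\to0}\ \sup_{s\in\delta\Z}E\sup_{[s,s+T]}\|X^s-Y\|^2=0 .
\]
\end{prop}

\begin{proof}
All suprema in time are over $[s,s+T]$. Put $\bar\omega_\eps:=E\omega(\delta/\eps,Y(0))$, which tends to $0$ by \eqref{omega}.

Take an orthonormal basis of $H$ contained in $V$, and let $P_m$ be the projection onto the span of its first $m$ vectors. Put $P(x):=\min\{1,(m+1-\|x\|)^+\}P_m$. By dominated convergence,
\[
\gamma_m:=E\|(I-P(Y(0)))\bar G(Y(0))\|_{\HS}^2\to0\qquad(m\to\infty).
\]
Fix $m$. Let $\hat X$ and $\hat Y=\hat Y^s$ start from $Y(s)$ at time $s$ and solve
\begin{align*}
\dd\hat X&=A_\eps(t,\hat X)\,\dd t+P(\tilde Y)G_\eps(t,\tilde Y)\,\dd W^\eps,\\
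\dd\hat Y&=\bar A(\hat Y)\,\dd t+P(Y)\bar G(Y)\,\dd\bar W .
\end{align*}
The first equation is solved in $(\mathcal F_t)$ and the second in $(\mathcal G_t)$. Both processes satisfy \eqref{apriori} and \eqref{timereg} uniformly in $\eps,s,m$. By \eqref{stab},
\begin{equation}\label{YY}
E\sup\|Y-\hat Y\|^2\le C_T\gamma_m .
\end{equation}

\emph{Step 1: the noises.} Let $R$ be the stochastic integral in $\hat X$ minus the one in $\hat Y$. Write $R=R_1+R_2$, where
\[
R_2(t)=\int_s^t\big(P(\tilde Y)\bar G(\tilde Y)-P(Y)\bar G(Y)\big)\,\dd\bar W .
\]
Let $q=\max\{4,\alpha_1,\alpha_2\}$. In this step $C$ may depend on $m$ and $T$. The map $x\mapsto P(x)\bar G(x)$ is bounded and Lipschitz, so BDG and Lemma \ref{holder} give $E\sup\|R_2\|^q\le C\delta$.

At the grid points, $R_1$ is a $(\mathcal G_{t_k})$-martingale with increments $P(Y_k)\Delta_k$. They are conditionally Gaussian, and $\omega(\cdot,x)$ is uniformly bounded on $\{x:P(x)\ne0\}$. Hence $E\|P(Y_k)\Delta_k\|^q\le C\delta^{q/2}\bar\omega_\eps$. There are $O(1/\delta)$ increments, so Burkholder's inequality gives $E\max_k\|R_1(t_k)\|^q\le C\bar\omega_\eps$.

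Inside a block we apply BDG to the two integrals in $R_1$ separately, each in its own filtration. Their integrands are bounded, so
\[
E\max_k\sup_{t\in I_k}\|R_1(t)-R_1(t_k)\|^q\le C\delta^{q/2-1}\le C\delta .
\]
Since $R$ takes values in the finite-dimensional space $P_mH\subset V$, we conclude that
\begin{equation}\label{Rsmall}
E\sup\|R\|_V^q\le C(\delta+\bar\omega_\eps).
\end{equation}

\emph{Step 2: pathwise comparison.} Put $D=\hat X-\hat Y$. Then $D(t)-R(t)=\int_s^t(A_\eps(u,\hat X)-\bar A(\hat Y))\,\dd u$. The deterministic chain rule gives
\[
\|D(t)-R(t)\|^2=2\int_s^t\la A_\eps(u,\hat X)-\bar A(\hat Y),D-R\ra\,\dd u\le K\int_s^t\|D\|^2\,\dd u+\Theta+\Theta',
\]
where
\begin{align*}
\Theta&:=\sup_t\int_s^t\big(2\la A_\eps(u,\hat X)-\bar A(\hat Y),D\ra-K\|D\|^2\big)\,\dd u,\\
\Theta'&:=2\int_s^{s+T}|\la A_\eps(u,\hat X)-\bar A(\hat Y),R\ra|\,\dd u .
\end{align*}
By Gronwall's lemma, $\sup\|D\|^2\le C_T(\Theta+\Theta'+\sup\|R\|^2)$. By (A4), \eqref{apriori} and \eqref{Rsmall}, $E\Theta'\to0$ uniformly in $s$.

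To treat $\Theta$, take any $\eps_n\to0$ and $s_n\in\sqrt{\eps_n}\,\Z$. By uniqueness, $\hat Y^{s_n}(s_n+\cdot)\circ\vartheta_{-s_n}=\hat Y^0$, and this process does not depend on $n$. Apply Lemma \ref{minty} with $Z=\hat Y^0$ and $X_n=\hat X(s_n+\cdot)\circ\vartheta_{-s_n}$. It gives $E\Theta\to0$ along the sequence. Therefore, for fixed $m$,
\begin{equation}\label{XY}
\lim_{\eps\to0}\sup_{s\in\delta\Z}E\sup\|\hat X-\hat Y\|^2=0 .
\end{equation}

\emph{Step 3: removing the truncation.} The diffusion coefficients of $X^s$ and $\hat X$ differ in norm by at most
\[
K\big(\|X^s-\hat X\|+\|\hat X-\hat Y\|+\|\hat Y-Y\|+\|Y-\tilde Y\|\big)+\|(I-P(\tilde Y))G_\eps(t,\tilde Y)\|_{\HS}.
\]
Use \eqref{stab} in the filtration $(\mathcal F_t)$, together with \eqref{YY}, Lemma \ref{holder}, \eqref{tail} and Gronwall's lemma. We get
\[
E\sup\|X^s-\hat X\|^2\le C_T\big(E\sup\|\hat X-\hat Y\|^2+\gamma_m+\delta+\bar\omega_\eps\big),
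\]
with $C_T$ independent of $m$. By \eqref{YY} and \eqref{XY}, the upper limit in the proposition is at most $C_T\gamma_m$. Let $m\to\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A5)} and {\rm(M1)--(M3)}. Let $\bar G$ be admissible, and let $\bar X$ be the stationary solution of \eqref{aver}.
\begin{enumerate}
\item[(i)] For each $\eps\in(0,1]$, equation \eqref{orig} has a unique $L^2$-bounded solution $X_\eps$. It is globally asymptotically stable in mean square, and strongly compatible in the sense of Theorem \ref{compat}.
\item[(ii)] If \eqref{orig} is driven by $W^{\eps,\sqrt\eps}$, then
\[
\lim_{\eps\to0}\ \sup_{t\in\R}\ E\sup_{t\le u\le t+1}\|X_\eps(u)-\bar X(u)\|^2=0 .
\]
\item[(iii)] If $\bar G$ satisfies \eqref{strong}, the same limit holds when \eqref{orig} and \eqref{aver} are driven by the same Wiener process.
\item[(iv)] For any driving noises and every $l>0$,
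\[
\lim_{\eps\to0}\sup_{t\in\R}\mathcal W_2\big(\Law(X_\eps(t+\cdot)),\Law(\bar X)\big)=0\quad\text{over }C([-l,l],H).
\]
In particular, $\Law(X_\eps)\to\Law(\bar X)$ weakly on $C(\R,H)$, and $\Law(\bar X)$ does not depend on the choice of $\bar G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorems \ref{bounded} and \ref{compat}.

For (ii), fix $T>0$. Given $t$, choose $s\in\delta\Z\cap[t-T-1,t-T]$, where $\delta=\sqrt\eps$. The processes $X_\eps$ and $X^s$ solve the same equation with the same noise. By Lemma \ref{basic} and \eqref{kappa},
\[
E\sup_{[t,t+1]}\|X_\eps-X^s\|^2\le C\|X_\eps(t)-X^s(t)\|_{L^2}^2\le C(1+2M)^2\kappa(T)^2 .
\]
Proposition \ref{first}, on intervals of length $T+2$, now shows that the upper limit in (ii) is at most $C\kappa(T)^2$, with $C$ independent of $T$. Let $T\to\infty$.

By Remark \ref{same}, the same proof gives (iii). Part (iv) follows from (ii), the stationarity of $\bar X$ and uniqueness in law.
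\end{proof}

\begin{example}\label{counter}
Let $H=V_2=\ell^2$, with basis $e_0,e_1,\dots$. Let $\|u\|_1^2=u_0^2+\sum_{j\ge1}j^2u_j^2$, $\alpha_1=\alpha_2=2$ and $A_0=A_2=G=0$. Put $n(t)=1+|\lfloor t\rfloor|$, $\varsigma(t)=(-1)^{\lfloor2t\rfloor}$ and
\[
A(t,u)=(1-u_0)e_0-\sum_{j\ge1}j^2u_je_j+\varsigma(t)n(t)\big(u_0e_{n(t)}-u_{n(t)}e_0\big).
\]
The last term is skew-symmetric and uniformly bounded from $V$ to $V^*$, and its integral over each $[k,k+1]$ vanishes. So all hypotheses other than (M2) hold, and $\bar X\equiv e_0$.

Let $u=X_\eps$. On an interval where $n=n(t/\eps)$ and $\varsigma=\varsigma(t/\eps)$ are constant, the equation gives $\frac{\dd}{\dd t}(u_0-\varsigma u_n/n)=1-2u_0$. Since $u$ is bounded and $n(t/\eps)\to\infty$,
\[
u_0(t+1)-u_0(t)=\int_t^{t+1}(1-2u_0)\,\dd s+o(1)\qquad(t\to\infty).
\]
Hence $\sup_t|u_0(t)-1|\ge1/4$ for every $\eps$, and \eqref{result} fails.
\end{example}

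\section{The rate of convergence}

For the upper bounds we assume that $A_1$ and $A_2$ do not depend on $t$, and we put $B:=A_1+A_2$. After enlarging $K$, the operator $B$ itself satisfies (A1)--(A4). Let $\nu_Q$ be the centered Gaussian measure on $H$ with covariance $Q$. We use two further conditions.
\begin{enumerate}
\item[\textbf{(R1)}] For all $v\in V$, $t\in\R$ and $T>0$,
\[
N(F(t,v))+\int_HN\,\dd\nu_{Q_{t,T}(v)}\le K(1+N(v)).
\]
\item[\textbf{(R2)}] There is $\theta\in[1,\min_i\alpha_i]$ such that, for all $u,v,w\in V$,
\[
2\la B(u)-B(v),u-v-w\ra\le K\|u-v\|^2+K\sum_i(1+\|u\|_i+\|v\|_i)^{\alpha_i-\theta}\|w\|_i^\theta .
\]
\end{enumerate}
Condition (R1) says that $F$ and the noise preserve $V$. Condition (R2) always holds with $\theta=1$, by (A2) and (A4). In Section 7 it holds with $\theta=2$. Put
\[
\eta(T):=\int_H\Big(\sup_t\Big\|\frac1T\int_t^{t+T}F(s,x)\,\dd s-\bar F(x)\Big\|^2+\omega(T,x)\Big)\bar\mu(\dd x),
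\]
and define $\eta'$ in the same way with $\omega'$ in place of $\omega$. Under conditions (G1)--(G2) of \cite{CL}, with moduli $\omega_1$ and $\omega_2$, we have $\eta'\le C(\omega_1^2+\omega_2)$.

\begin{theorem}\label{rate}
Under the hypotheses of Theorem \ref{main}, suppose that $A_1,A_2$ are autonomous and $\lambda_0>0$. The following hold for all $\eps,\delta\in(0,1]$, with $C$ independent of $\eps$ and $\delta$.
\begin{enumerate}
\item[(i)] If {\rm(R1)} and {\rm(R2)} hold and \eqref{orig} is driven by $W^{\eps,\delta}$, then
\[
\sup_{t\in\R}E\|X_\eps(t)-\bar X(t)\|^2\le C\big(\delta^{\theta/2}+\eta(\delta/\eps)\big).
\]
\item[(ii)] If $\bar G$ satisfies \eqref{strong} and \eqref{orig} is driven by $\bar W$, then, without {\rm(R1)} or {\rm(R2)},
\[
\sup_{t\in\R}E\sup_{[t,t+1]}\|X_\eps-\bar X\|^2\le C\big(\delta^{1/2}+\eta'(\delta/\eps)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
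Write $\eta=\eta(\delta/\eps)$, $\eta'=\eta'(\delta/\eps)$ and $f(t):=F(t/\eps,\tilde Y(t))-\bar F(\tilde Y(t))$. Fix $s\in\delta\Z$ and $T>0$. We first estimate $X^s-Y$ on $[s,s+T]$. Increasing $T$ by at most $1$, we may assume that $T/\delta\in\mathbb N$.

(i) Let $\hat X$ and $\hat Y$ start from $Y(s)$ and solve
\begin{align*}
\dd\hat X&=(B(\hat X)+F(t/\eps,\tilde Y))\,\dd t+G_\eps(t,\tilde Y)\,\dd W^\eps,\\
\dd\hat Y&=(B(\hat Y)+\bar F(\tilde Y))\,\dd t+\bar G(\tilde Y)\,\dd\bar W .
\end{align*}
Put $D=\hat X-\hat Y$. Apply \eqref{stab} for the operator $B$, with Lemma \ref{holder} and Gronwall's lemma. This gives
\begin{equation}\label{frozen}
E\sup\|Y-\hat Y\|^2\le C_T\delta,\qquad E\sup\|X^s-\hat X\|^2\le C_T\big(\delta+\sup_tE\|D(t)\|^2\big).
\end{equation}

For $t\in[t_k,t_{k+1}]$, consider the part of the forcing difference that is still to come in the block:
\[
\rho_k(t):=\int_t^{t_{k+1}}f\,\dd u+\int_t^{t_{k+1}}G_\eps(u,Y_k)\,\dd W^\eps-\int_t^{t_{k+1}}\bar G(Y_k)\,\dd\bar W .
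\]
By \eqref{PS} and (M3), $\nu_{Q_{0,T}(v)}\to\nu_{\bar Q(v)}$ weakly as $T\to\infty$. Since $N$ is convex and lower semicontinuous, (R1) also bounds $N(\bar F(v))$ and $\int N\,\dd\nu_{\bar Q(v)}$ by $K(1+N(v))$. Conditioning on $\mathcal G_{t_k}$ and estimating the three terms separately, we get
\begin{equation}\label{rho}
E\|\rho_k(t)\|_i^{\alpha_i}\le C\delta^{\alpha_i/2}(1+EN(Y(0)))\le C\delta^{\alpha_i/2},\qquad i=0,1,2.
\end{equation}

Put $Z_k:=D+\rho_k$ and $f_k:=\delta^{-1}\int_{I_k}f$. Then
\[
Z_k(t)=D(t_k)+\delta f_k+\Delta_k+\int_{t_k}^t(B(\hat X)-B(\hat Y))\,\dd u,\qquad Z_k(t_{k+1})=D(t_{k+1}).
\]
The variables $D(t_k)$ and $f_k$ are $\mathcal G_{t_k}$-measurable, and $\Delta_k$ is conditionally centered. By Lemma \ref{coupling},
\[
E\|Z_k(t_k)\|^2=E\|D(t_k)+\delta f_k\|^2+E\|\Delta_k\|^2\le(1+\delta)E\|D(t_k)\|^2+2\delta\eta .
\]
The deterministic chain rule and (R2) with $w=-\rho_k$ give $\frac{\dd}{\dd t}\|Z_k\|^2\le2K\|Z_k\|^2+\psi$, where on $I_k$
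\[
\psi:=2K\|\rho_k\|^2+K\sum_i(1+\|\hat X\|_i+\|\hat Y\|_i)^{\alpha_i-\theta}\|\rho_k\|_i^\theta .
\]
Thus, for $t\in[t_k,t_{k+1}]$,
\[
E\|Z_k(t)\|^2\le e^{2K\delta}\Big((1+\delta)E\|D(t_k)\|^2+2\delta\eta+E\int_{I_k}\psi\Big).
\]
By H\"older's inequality, \eqref{apriori} and \eqref{rho}, we have $E\int_s^{s+T}\psi\le C_T\delta^{\theta/2}$. Iterating over $k$ from $D(s)=0$, and using \eqref{rho} once more, we obtain $\sup_tE\|D(t)\|^2\le C_T(\delta^{\theta/2}+\eta)$. By \eqref{frozen},
\begin{equation}\label{finite}
\sup_{s\le t\le s+T}E\|X^s(t)-Y(t)\|^2\le C_T(\delta^{\theta/2}+\eta).
\end{equation}

Now choose $T_0$ with $e^{K-\lambda_0T_0}\le1/4$. Given $t$, take $s\in\delta\Z\cap[t-T_0-1,t-T_0]$. By \eqref{expo} and \eqref{finite},
\begin{equation}\label{restart}
\|X_\eps(t)-Y(t)\|_{L^2}\le\tfrac12\|X_\eps(s)-Y(s)\|_{L^2}+C(\delta^{\theta/2}+\eta)^{1/2}.
\end{equation}
The supremum over $t$ of the left side is finite, so (i) follows.

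(ii) Put $D=X^s-Y$. Apply It\^o's formula, (A2) and BDG, and replace $Y$ by $\tilde Y$ in the oscillating terms by means of Lemma \ref{holder}. This gives
\[
E\sup_{[s,t]}\|D\|^2\le C\int_s^tE\|D\|^2+C_T(\delta+\eta')+CE\sup_{s\le u\le t}\Big|\int_s^u\la f,D\ra\Big| .
\]
For $u\in I_k$,
\[
\int_s^u\la f,D\ra=\int_s^{t_k}\la f,D-\Pi_\delta D\ra+\int_s^{t_k}\la\Pi_\delta f,D\ra+\int_{t_k}^u\la f,D\ra .
\]
By \eqref{timereg}, the first term contributes at most $C_T\delta^{1/2}$. The second contributes at most $C_T\eta'+\int_s^tE\|D\|^2$. By \eqref{apriori}, the third contributes at most $C_T\delta$. Gronwall's lemma yields $E\sup_{[s,s+T]}\|D\|^2\le C_T(\delta^{1/2}+\eta')$.

As in \eqref{restart}, it follows that $\sup_tE\|X_\eps(t)-Y(t)\|^2\le C(\delta^{1/2}+\eta')$. Finally, for $s\in\delta\Z\cap[t-1,t]$, Lemma \ref{basic} gives $E\sup_{[s,s+2]}\|X_\eps-X^s\|^2\le CE\|X_\eps(s)-Y(s)\|^2$. These three bounds prove (ii).
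\end{proof}

The lower bound holds for every periodic equation in our class whose covariance oscillates on the support of $\bar\mu$. Here $A_1$ and $A_2$ may depend on time. Define
\[
\varrho(\eps):=\inf\ \sup_{t\in\R}\|X(t)-Y(t)\|_{L^2},
\]
where the infimum is over all pairs of processes on a common probability space with $\Law(X)=\Law(X_\eps)$ and $\Law(Y)=\Law(\bar X)$.

\begin{theorem}\label{lower}
Assume {\rm(A1)--(A5)}, and let the coefficients be $\tau$-periodic. Suppose that, for some $x_0\in\operatorname{supp}\bar\mu$, the function $t\mapsto G(t,x_0)G(t,x_0)^*$ is not almost everywhere constant. Then $\liminf_{\eps\to0}\eps^{-1/2}\varrho(\eps)>0$.
\end{theorem}

\begin{proof}
Since $V$ is separable and dense in $H$, there are $v\in V$ and $0\le a<b\le\tau$ such that the Lipschitz functions
\[
\sigma(x):=\Big(\int_a^b\|G(t,x)^*v\|^2\,\dd t\Big)^{1/2},\qquad\bar\sigma(x):=\sqrt{b-a}\,\|\bar G(x)^*v\|
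\]
differ at $x_0$. Hence $\int\phi\sigma\,\dd\bar\mu\ne\int\phi\bar\sigma\,\dd\bar\mu$ for some bounded Lipschitz function $\phi$. For a path $z$ put
\[
\Psi_\eps(z):=\eps^{-1/2}\phi(z(\eps a))\,|\la z(\eps b)-z(\eps a),v\ra| .
\]

Suppose that, along a sequence $\eps\to0$, there are couplings with $\sup_t\|X(t)-Y(t)\|_{L^2}=o(\sqrt\eps)$. Then $E\Psi_\eps(X_\eps)-E\Psi_\eps(\bar X)\to0$. Also, using Lemma \ref{holder},
\begin{equation}\label{near}
\mathcal W_2(\Law(X_\eps(\eps a)),\bar\mu)\to0,\qquad\sup_{\eps a\le t\le\eps b}\|X_\eps(t)-X_\eps(\eps a)\|_{L^2}\to0 .
\end{equation}

The function $t\mapsto EN(X_\eps(t))$ is $\eps\tau$-periodic, and by \eqref{apriori} its integral over $[0,1]$ is bounded uniformly in $\eps$. So its integral over one period is $O(\eps)$. By (A4), the drift therefore contributes $O(\eps)$ in $L^1(\Omega)$ to $\la X_\eps(\eps b)-X_\eps(\eps a),v\ra$.

By \eqref{near}, freezing $X_\eps$ at time $\eps a$ in the stochastic integral costs $o(\sqrt\eps)$ in $L^2(\Omega)$. The frozen integral is conditionally centered Gaussian with variance $\eps\sigma(X_\eps(\eps a))^2$. Hence
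\[
E\Psi_\eps(X_\eps)\to\sqrt{2/\pi}\int\phi\sigma\,\dd\bar\mu .
\]
The same argument gives $E\Psi_\eps(\bar X)\to\sqrt{2/\pi}\int\phi\bar\sigma\,\dd\bar\mu$. This is a contradiction.
\end{proof}

\begin{coro}\label{exact}
Assume {\rm(A1)--(A5)} with $\lambda_0>0$, and {\rm(R1)--(R2)}. Let $A_1,A_2$ be autonomous and $F,G$ be $\tau$-periodic. Then $\varrho(\eps)\le C\eps^{\theta/4}$. If $\theta=2$ and the covariance oscillates as in Theorem \ref{lower}, then \eqref{twosided} holds for some $c_0>0$ and all small $\eps$.
\end{coro}

\begin{proof}
Since $\varrho\le2M$, we may assume $\eps\tau\le1$. Take $\delta=\eps\tau$ in Theorem \ref{rate}(i), and note that $\eta(\tau)=0$. The lower bound is Theorem \ref{lower}.
\end{proof}

\begin{remark}
The lower bound concerns couplings of the processes; their one-time distributions may converge faster. We do not claim that the exponents are optimal when $\theta<2$ or in Theorem \ref{rate}(ii).
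\end{remark}

\section{Global averaging principle in weak sense}

Let $Pr_2(H)$ be the space of probability measures on $H$ with finite second moment, equipped with $\mathcal W_2$. Let $P_\eps^*(t,s)\mu$ be the law at time $t$ of the solution of \eqref{orig} that has law $\mu$ at time $s$. A set $\mathcal A$ is \emph{uniformly attracting} if, for every bounded set $\mathcal B\subset Pr_2(H)$,
\[
\lim_{t\to\infty}\ \sup_{s\in\R,\ \mu\in\mathcal B}\operatorname{dist}(P_\eps^*(s+t,s)\mu,\mathcal A)=0.
\]
The \emph{uniform attractor} is the smallest closed set with this property.

\begin{theorem}\label{global}
Under the hypotheses of Theorem \ref{main}, the uniform attractor of \eqref{orig} is $\mathcal A^\eps:=\overline{\{\Law(X_\eps(t)):t\in\R\}}$. It is compact if every real sequence has a subsequence as in Theorem \ref{compat}. Moreover,
\[
\sup_{\mu\in\mathcal A^\eps}\mathcal W_2(\mu,\bar\mu)\le\varrho(\eps)\to0\qquad(\eps\to0).
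\]
For every bounded set $\mathcal B$ and all $\mu\in\mathcal B$, $s\in\R$, $t\ge0$,
\[
\mathcal W_2(P_\eps^*(s+t,s)\mu,\bar\mu)\le C_{\mathcal B}\,\kappa(t)+\varrho(\eps).
\]
\end{theorem}

\begin{proof}
By \eqref{kappa}, $\mathcal W_2(P_\eps^*(s+t,s)\mu,\Law(X_\eps(s+t)))\le C_{\mathcal B}\kappa(t)$. So $\mathcal A^\eps$ is uniformly attracting. It is bounded, and $\Law(X_\eps(u))=P_\eps^*(u,u-t)\Law(X_\eps(u-t))$ for all $t\ge0$. Hence every closed uniformly attracting set contains $\mathcal A^\eps$. Compactness follows from Theorem \ref{compat}. Finally, $\mathcal W_2(\Law(X_\eps(u)),\bar\mu)\le\varrho(\eps)$ for all $u$, and $\varrho(\eps)\to0$ by Theorem \ref{main}.
\end{proof}

\section{Applications}

Let $\Lambda\subset\R^n$ be open, and impose Dirichlet boundary conditions. All coefficients below are Borel and $\tau$-periodic in $t$, so (M1)--(M3) hold by Remark \ref{scope}. We take $U=\R^d$ and
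\[
F(t,u)=\varphi(t)u+g(t),\qquad G(t,u)z=\sum_{j=1}^d(k_j(t)u+h_j(t))z_j .
\]
Here $\varphi,k_j$ are bounded real functions and $g,h_j$ are bounded $H$-valued functions. Put
\[
\chi(t):=2\varphi(t)+\sum_jk_j(t)^2,\qquad\bar\chi:=\frac1\tau\int_0^\tau\chi\,\dd t.
\]
For $p\ge2$, the difference quotient of $x\mapsto|x|^{p-2}x$ between $x$ and $y$ is comparable to $(|x|+|y|)^{p-2}$. Since $(x-y)(z-(x-y))\le z^2/4$, it follows that
\begin{equation}\label{three}
-(|x|^{p-2}x-|y|^{p-2}y)(x-y-z)\le C_p(|x|+|y|)^{p-2}z^2\qquad(x,y,z\in\R).
\end{equation}

\subsection{Stochastic reaction diffusion equations}
Consider
\begin{equation}\label{rd}
\dd u=\big[\operatorname{div}(a(t/\eps,\xi)\nabla u)-b(t/\eps,\xi)|u|^{p-2}u+F(t/\eps,u)\big]\dd t+G(t/\eps,u)\,\dd W .
\end{equation}
Here $p\ge2$, and $\Lambda$ has finite measure if $p>2$. The matrix $a$ is bounded and satisfies $az\cdot z\ge a_0|z|^2$ with $a_0>0$. The function $b$ lies between two positive constants. Take $H=L^2(\Lambda)$, $V_1=H_0^1(\Lambda)$, $V_2=L^p(\Lambda)$, $\alpha_1=2$ and $\alpha_2=p$. Let $\lambda_*\ge0$ be the bottom of the spectrum of $-\Delta$.

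\begin{theorem}\label{rdth}
If $\bar\chi<2a_0\lambda_*$, then Theorems \ref{main} and \ref{global} apply to \eqref{rd}. If, in addition, $a,b$ are independent of $t$ and $g,h_j$ are bounded in $V$, then $\varrho(\eps)\le C\sqrt\eps$. This order is exact when the covariance oscillates as in Theorem \ref{lower}.
\end{theorem}

\begin{proof}
Conditions (A1)--(A4) follow from ellipticity, the monotonicity of $x\mapsto|x|^{p-2}x$ and H\"older's inequality. Condition (A5) holds with $\lambda=2a_0\lambda_*-\chi$, $\lambda_0=2a_0\lambda_*-\bar\chi$ and $\lambda'=0$.

Under the additional hypotheses, (R2) holds with $\theta=2$. This follows from \eqref{three}, H\"older's inequality and the bound $-az\cdot(z-z')\le C|z'|^2$.

For (R1), the bound on $F$ is clear. The measure $\nu_{Q_{t,T}(v)}$ is the law of
\[
\zeta=T^{-1/2}\sum_j\int_t^{t+T}(k_jv+h_j)\,\dd W_j.
\]
It\^o's isometry bounds its second moments in $H$ and $V_1$. By Jensen's inequality,
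\[
E\|\zeta\|_{L^p}^p=C_p\int_\Lambda\Big(\frac1T\int_t^{t+T}\sum_j|k_jv+h_j|^2\,\dd s\Big)^{p/2}\dd\xi\le C(1+\|v\|_{L^p}^p).
\]
Now apply Corollary \ref{exact}.
\end{proof}

For $p=2$ one may take $\Lambda=\R^n$, where the embedding $V\subset H$ is not compact. For bounded $\Lambda$ and $0\ne h\in H_0^1\cap L^4$, the equation
\[
\dd u=(\Delta u-u^3)\,\dd t+\sqrt2\sin(t/\eps)\,h\,\dd W
\]
violates \eqref{strong}. Its averaged noise is $h\,\dd\bar W$, and it satisfies \eqref{twosided}.

\subsection{Stochastic generalized porous media equations}
Let $\Lambda$ be bounded, let $p>2$, and let $b$ be as above. Consider
\begin{equation}\label{pm}
\dd u=\big[\Delta\big(b(t/\eps,\xi)|u|^{p-2}u\big)+F(t/\eps,u)\big]\dd t+G(t/\eps,u)\,\dd W .
\end{equation}
Take $H=V_2=H^{-1}(\Lambda)$, $V_1=L^p(\Lambda)$, $\alpha_1=p$, $\alpha_2=2$ and $A_2=0$.

\begin{theorem}
If $\bar\chi\le0$, then Theorems \ref{main} and \ref{global} apply to \eqref{pm}. If $\bar\chi<0$, $b$ is independent of $t$ and $g,h_j$ are bounded in $L^p(\Lambda)$, then $\varrho(\eps)\le C\sqrt\eps$. This order is exact when the covariance oscillates as in Theorem \ref{lower}.
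\end{theorem}

\begin{proof}
Here $\la A_1(t,u),v\ra=-\int_\Lambda b|u|^{p-2}uv\,\dd\xi$, so (A1)--(A4) hold. Moreover,
\[
2\la A_1(t,u)-A_1(t,v),u-v\ra\le-c'\|u-v\|_{L^p}^p\le-c''\|u-v\|^p
\]
with $c',c''>0$. This gives (A5) with $r=p$, $\lambda=-\chi$ and $\lambda'=c''$. Under the additional hypotheses, \eqref{three} gives (R2) with $\theta=2$, and (R1) is checked as in Theorem \ref{rdth}. Apply Corollary \ref{exact}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Bensoussan and R. Temam, \'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires I, \emph{Israel J. Math.} 11 (1972).

\bibitem{BP} I. Berkes and W. Philipp, Approximation theorems for independent and weakly dependent random vectors, \emph{Ann. Probab.} 7 (1979).

\bibitem{BM} N. N. Bogolyubov and Y. A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-linear Oscillations}, Gordon and Breach, 1961.

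\bibitem{ChL} D. Cheban and Z. Liu, Averaging principle on infinite intervals for stochastic ordinary differential equations, arXiv:2003.11943.

\bibitem{CCL} H. Chen, M. Cheng and Z. Liu, Averaging principle and pullback attractor convergence for McKean--Vlasov stochastic reaction--diffusion equations, arXiv:2608.09319.

\bibitem{ChenL} H. Chen and Z. Liu, Weak averaging principle and weak pullback attractors for McKean--Vlasov stochastic Navier--Stokes equations, arXiv:2609.18185.

\bibitem{CL} M. Cheng and Z. Liu, The second Bogolyubov theorem and global averaging principle for SPDEs with monotone coefficients, \emph{SIAM J. Math. Anal.} 55 (2023); arXiv:2109.00371.

\bibitem{CLR} M. Cheng, Z. Liu and M. R\"ockner, Averaging principle for stochastic complex Ginzburg--Landau equations, arXiv:2203.02405.

\bibitem{Ge} M. Gelbrich, On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces, \emph{Math. Nachr.} 147 (1990).

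\bibitem{GS} I. Gy\"ongy and D. \v Si\v ska, It\^o formula for processes taking values in intersection of finitely many Banach spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017).

\bibitem{KMR} M. Kamenskii, O. Mellah and P. Raynaud de Fitte, Weak averaging of semilinear stochastic differential equations with almost periodic coefficients, \emph{J. Math. Anal. Appl.} 427 (2015); corrected version arXiv:1210.7412.

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging for It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981).

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun and Y. Xie, Strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients, arXiv:1907.03260.

\bibitem{Mi} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962).

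\bibitem{Pa} E. Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Thesis, Universit\'e Paris-Sud, 1975.

\bibitem{PS} R. T. Powers and E. St\o rmer, Free states of the canonical anticommutation relations, \emph{Comm. Math. Phys.} 16 (1970).

\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{Vr} I. Vrko\v c, Weak averaging of stochastic evolution equations, \emph{Math. Bohem.} 120 (1995).

\bibitem{XZ} L. Xie and X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.

\bibitem{Zh} X. Zhang, On stochastic evolution equations with non-Lipschitz coefficients, \emph{Stoch. Dyn.} 9 (2009).

\end{thebibliography}
\end{document}
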